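\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\map}{\dashrightarrow}

\def\leq{\leqslant}
\def\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quadratic entry loci and rationality]{Quadratic entry loci, tangential projections and rationality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionescu and Russo proved that manifolds with quadratic entry locus have birational partial tangential projections, that this birationality forces the entry locus to be locally quadratic, and that secant defective manifolds with locally quadratic entry locus are rational. We give a short proof of the three statements, with no induction on the secant defect. Degenerations of projections and families of conics are both replaced by the restriction of a rational map to the exceptional divisor of a blowing-up.
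\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\p^N$ be a projective manifold of dimension $n$, whose secant variety $SX$ has dimension $2n+1-\delta$. The secant lines through a general point $p\in SX$ cut out on $X$ a $\delta$-dimensional set $\Sigma_p$, the {\it entry locus}. One calls $X$ a {\it QEL-manifold} when $\Sigma_p$ is a quadric, and an {\it LQEL-manifold} under the weaker condition that two general points $x,y$ lie on a $\delta$-dimensional quadric $Q_{x,y}\subset X$. Examples include the Severi varieties and the manifolds with one apparent double point; see \cite{QEL, Zak, CMR}. The main theorem of Ionescu and Russo \cite[Theorem~2.1]{IR} relates these conditions to the projection from a subspace of codimension $\delta$ in a tangent space, and shows that LQEL-manifolds with $\delta>0$ are rational. Our purpose is to give a simpler proof of that theorem, restated here as Theorem~\ref{main}.

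The three parts of the theorem are proved in \cite{IR} by three methods. The first studies the flat limit of the double point schemes of projections whose centre tends to a point of $X$, following \cite{CMR, CR}. The second reduces to $\delta=1$ by hyperplane sections, and then uses the Trisecant Lemma and the non-linearity of the fibres of the tangential projection $\pi_x$, see \cite[Lemma~1.6]{QEL}. The third applies Zariski's Main Theorem to the family of conics through a point, as in \cite[Proposition~3.1]{IN}, and continues by induction on $\delta$. One also has to know beforehand that the quadrics are irreducible and smooth, see \cite[Lemma~1.2]{QEL} and \cite{FR}.

We use instead the fact that a rational map from a manifold to a projective variety is defined at the general point of every divisor. Suppose, for example, that $X$ is a QEL-manifold with $SX=\p^N$, and blow up $X$ in $\p^N$. The strict transform of a general secant line $\langle x,y\rangle$ meets the exceptional divisor at the general point $(x,\pi_x(y))$. The map $p\mapsto\Sigma_p$ is defined there, and it has the constant value $Q_{x,y}$ along the line. So $Q_{x,y}$ depends only on $x$ and $\pi_x(y)$, and the first part follows. This is Proposition~\ref{fibre}, which also covers the case $SX\neq\p^N$. The second part is a computation of degrees. For the third we apply the same fact to the blowing-up of $X$ at $x$, and find that $X$ and $T_xX$ are birational to two $\p^\delta$-bundles over the same base. The quadrics may be singular or reducible throughout. Their smoothness comes out at the end, in Remark~\ref{smooth}.

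We have not found the proof of Proposition~\ref{fibre}, or the comparison of the two bundles, in the literature. The other ingredients have precedents. The statement of Proposition~\ref{fibre} and the deduction of the first part from it are in \cite{IR}. The exceptional divisor over $x$ is already the source of rationality in \cite{IN, IR}. Proposition~\ref{scorza} is a special case of a result of Scorza, see \cite[Theorem~2.3(1)]{QEL}, and we prove it by the classical computation of the dimension of the tangent variety, cf.\ \cite[\S5]{GH}. The pair of linear spaces occurring in the second part is taken from the proof of \cite[Lemma~1.6]{QEL}. The Gauss map of $SX$ is studied together with tangential projections in \cite[\S3]{CC}. Finally, for QEL-manifolds of type $1$ in $\p^{2n}$, an explicit birational map $X\map T_xX$ is given in \cite{HR}.

\section{Preliminaries}

The ground field is $\C$. Thus a generically injective rational map is birational onto its image, and a map with constructible graph is a morphism on a dense open set. We write $\langle\ \rangle$ for the linear span, $T_zY\subseteq\p^N$ for the embedded Zariski tangent space, and $\p(V)$ for the space of lines in a vector space or bundle $V$. Our standing assumption is:
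\begin{equation}\label{setting}
\begin{split}
&\mbox{$X\subsetneq\p^N$ is smooth, irreducible, projective and non-degenerate,}\\
&\mbox{$n=\dim(X)\geq 1$ and $\delta=2n+1-\dim(SX)$.}
\end{split}
\end{equation}
Here $SX$ is the closure of the union of the lines $\langle x,y\rangle$, for $x\neq y$ in $X$. Since $X$ is not linear, we have $0\leq\delta\leq n$, and $y\notin T_xX$ for general $x,y\in X$. For $p\in SX\setminus X$, the entry locus $\Sigma_p$ is the closure of the set of $x\in X$ such that $p\in\langle x,y\rangle$ for some $y\in X\setminus\{x\}$.

A {\it quadric} will always mean a hypersurface $Q$ of degree two, possibly singular, in a linear subspace $\langle Q\rangle\subseteq\p^N$ of dimension $\delta+1$. Quadrics are parameterized by a projective variety $\cH$, a projective bundle over a Grassmannian.

\begin{Definition}[cf.\ \cite{QEL, IR}]
We say that $X$ is a {\it QEL-manifold} (of type $\delta$) if $\Sigma_p$ is a quadric for general $p\in SX$. We say that $X$ is an {\it LQEL-manifold} (of type $\delta$) if a general pair of points of $X$ lies on a quadric contained in $X$.
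\end{Definition}

We shall use three standard facts.
\begin{enumerate}
\item[(A)] A rational map from a smooth variety to a projective variety is defined outside a closed subset of codimension at least two.
\item[(B)] (Terracini Lemma, see \cite[Theorem~1.4.1]{Ru}.) For general $x,y\in X$ and general $p\in\langle x,y\rangle$, the space $T_pSX$ equals $M_{x,y}:=\langle T_xX,T_yX\rangle$. In particular, $\dim(T_xX\cap T_yX)=\delta-1$.
\item[(C)] (See \cite[I.2.3]{Zak} or \cite[Theorem~1.5.10]{Ru}.) For an irreducible variety $Y\subseteq\p^N$, the closure of a general fibre of the Gauss map $p\mapsto T_pY$ is a linear space.
\end{enumerate}
Fact (C), a consequence of biduality, is needed only for part (i) of the theorem, and only when $SX\neq\p^N$.

Let $\cN$ be the normal bundle of $X$ in $\p^N$. For general $x\in X$, the projection from $T_xX$ is the map
\[\pi_x:X\map W_x\subseteq\p(\cN_x)\]
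sending $y\in X\setminus T_xX$ to the normal direction of $\langle x,y\rangle$ at $x$; here $W_x$ is the closure of the image. For general $y$, generic smoothness shows that the tangent space to $W_x$ at $\pi_x(y)$ is the projection of $M_{x,y}$. Therefore
\begin{equation}\label{Wx}
\dim(W_x)=n-\delta,\quad\mbox{and $M_{x,y}$ is determined by $x$ and $\pi_x(y)$.}
\end{equation}
Let $F_{x,y}$ be the closure of the fibre $(X\cap\langle T_xX,y\rangle)\setminus T_xX$ of $\pi_x$ through $y$. It has pure dimension $\delta$ and is smooth at $y$, so it has a single component $C_{x,y}$ through~$y$.

\begin{Lemma}[cf.\ Lemma~1.2 in \cite{QEL}]\label{unique}
Let $x,y\in X$ be general and let $Q\subset X$ be a quadric containing them. Then $Q$ is reduced and smooth at $x$,
\[Q\cap\langle x,y\rangle=\{x,y\},\qquad \langle Q\rangle\cap T_xX=T_xQ,\qquad Q=C_{x,y}\cup C_{y,x}.\]
In particular, $Q$ is unique.
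\end{Lemma}

\begin{proof}
As $y\notin T_xX$, the line $\langle x,y\rangle$ is not contained in $Q$. So it meets $Q$ transversally at $x$ and $y$, and nowhere else. Hence these are smooth points of $Q$, every component of $Q$ contains one of them, and $Q$ is reduced. The space $T_xX$ contains the hyperplane $T_xQ$ of $\langle Q\rangle$, but not $y$. Thus $\langle Q\rangle\cap T_xX=T_xQ$ and $Q\subset\langle T_xX,y\rangle$. The component of $Q$ through $y$ therefore lies in $F_{x,y}$ and, having dimension $\delta$, equals $C_{x,y}$. By symmetry, the component through $x$ is $C_{y,x}$.
\end{proof}

On an LQEL-manifold we denote this quadric by $Q_{x,y}$. By uniqueness, $(x,y)\mapsto Q_{x,y}$ is a rational map $X\times X\map\cH$. A QEL-manifold is an LQEL-manifold, with
\begin{equation}\label{entry}
\Sigma_p=Q_{x,y}\quad\mbox{for general $x,y\in X$ and general $p\in\langle x,y\rangle$,}
\end{equation}
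and in this case $p\mapsto\Sigma_p$ is a rational map $\Sigma:SX\map\cH$.

\section{Tangential projections and rationality}

\begin{Theorem}[Ionescu--Russo]\label{main}
Let $X$ be as in \eqref{setting}. Take a general point $x\in X$ and a general linear space $L$ of dimension $n-\delta$ with $x\in L\subseteq T_xX$. Denote by $\pi_L:X\map\p^{N-n+\delta-1}$ the projection from $L$.
\begin{enumerate}
\item[(i)] If $X$ is a QEL-manifold of type $\delta\geq0$, then $\pi_L$ is birational onto its image. If moreover $SX=\p^N$, then $X$ is rational.
\item[(ii)] If $\pi_L$ is birational onto its image, then $X$ is an LQEL-manifold of type $\delta$.
\item[(iii)] Every LQEL-manifold of type $\delta>0$ is rational.
\end{enumerate}
\end{Theorem}

We first prove two propositions, one for part (i) and one for part (iii).

\begin{Proposition}[cf.\ Theorem~2.3 in \cite{IR}]\label{fibre}
Let $X$ be a QEL-manifold and let $x\in X$ be general. There is a dense open set $U\subset X$ such that $Q_{x,y}=Q_{x,y'}$ whenever $y,y'\in U$ and $\pi_x(y)=\pi_x(y')$.
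\end{Proposition}

\begin{proof}
We begin by choosing a smooth model of $SX$. By (C), over a small enough smooth open subset $G$ of the Gauss image of $SX$, the closures $\Pi_M$ of the Gauss fibres form a projective bundle
\[S=\{(M,p)\mid M\in G,\ p\in\Pi_M\}.\]
It is smooth, and the projection $S\to SX$ is birational. By (B), a general secant line lifts to the line $\ell_{x,y}=\{M_{x,y}\}\times\langle x,y\rangle\subset S$. Let $Z\subset S$ be the closure of the image of the rational map $(x,y)\mapsto z_{x,y}=(M_{x,y},x)$. Delete the singular locus of $Z$ from $S$ and blow up $Z$. We get a smooth variety $\widetilde S$, whose exceptional divisor $D=\p(\cN_{Z/S})$ is irreducible of dimension $2n-\delta$.

The projection $S\to\p^N$ sends $Z$ into $X$, so its differential gives linear maps $\lambda_z:\cN_{Z/S,z}\to\cN_x$, for $z=(M,x)\in Z$. The line $\ell_{x,y}$ is not tangent to $Z$ at $z_{x,y}$, because $\langle x,y\rangle$ is not tangent to $X$ at $x$. Let $\alpha(x,y)\in D$ be its normal direction at that point, and let $\beta$ be the map induced by the $\lambda_z$:
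\[X\times X\stackrel{\alpha}{\map}D\stackrel{\beta}{\map}\p(\cN),\qquad \beta(\alpha(x,y))=(x,\pi_x(y)).\]
(If $SX=\p^N$, then $S=\p^N$, $Z=X$ and $\beta$ is the identity.) By \eqref{Wx}, the image of $\beta\circ\alpha$ has dimension $2n-\delta=\dim(D)$. Hence $\alpha$ is dominant and $\beta$ is generically finite, which forces the linear map $\lambda_z$ to be injective for general $z$. Again by \eqref{Wx}, the pair $(x,\pi_x(y))$ determines $z=z_{x,y}$. By the injectivity of $\lambda_z$, it also determines $\alpha(x,y)$.

Now view $\Sigma$ as a rational map $\widetilde S\map\cH$. By (A), it is defined at the general point $\alpha(x,y)$ of $D$. The strict transform of $\ell_{x,y}$ passes through this point, and by \eqref{entry} the map $\Sigma$ has the constant value $Q_{x,y}$ on a dense subset of it. Thus $Q_{x,y}=\Sigma(\alpha(x,y))$, which depends only on $(x,\pi_x(y))$.
\end{proof}

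Let $E\cong\p^{n-1}$ be the exceptional divisor of $\Bl_xX$. Its points correspond to the lines through $x$ in $T_xX$. By (A), a rational map from $X$ to a projective variety induces a rational map on $E$.

\begin{Proposition}[Scorza]\label{scorza}
Let $X$ be an LQEL-manifold of type $\delta>0$ and let $x\in X$ be general. Then the map $E\map W_x$ induced by $\pi_x$ is dominant.
\end{Proposition}

\begin{proof}
Since $X$ is smooth, $\cT=\{(z,p)\mid z\in X,\ p\in T_zX\}$ is smooth and irreducible. Its second projection $\tau:\cT\to SX$ is dominant. Indeed, a general $p\in SX$ lies in the span of a quadric $Q=Q_{x,y}$. As $\delta>0$, the polar hyperplane of $p$ meets $Q$ at some point $z$, and then $p\in T_zQ\subseteq T_zX$. So $d\tau$ has rank $2n+1-\delta$ at $(x,v)$, for general $x\in X$ and general $v\in T_xX$.

Choose affine coordinates centred at $x$ in which $X$ is locally the graph of a holomorphic germ $f:(\C^n,0)\to(\C^{N-n},0)$ with $df_0=0$. Let $q$ be the quadratic part of $f$. In these coordinates,
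\[\tau(u,v)=\big(v,\ f(u)+df_u(v-u)\big),\qquad d\tau_{(0,v)}(\dot u,\dot v)=\big(\dot v,\ dq_v(\dot u)\big).\]
Hence $dq_v$ has rank $n+1-\delta$ for general $v$, and the image of $[v]\mapsto[q(v)]$ has dimension $n-\delta=\dim(W_x)$. This is the map induced on $E$, because $\pi_x(tv,f(tv))=[f(tv)/t^2]$ tends to $[q(v)]$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
(i) Take $U$ as in Proposition~\ref{fibre}. The subspaces $L$ and $T_xQ_{x,y}$ of $T_xX$ have dimensions $n-\delta$ and $\delta$, and $L$ is general. After shrinking $U$, they meet only at $x$ for all $y\in U$. By Lemma~\ref{unique}, the linear space $\langle L,y\rangle\cap\langle Q_{x,y}\rangle$ then meets the hyperplane $T_xX$ of $\langle T_xX,y\rangle$ only at $x$, so it is the line $\langle x,y\rangle$. If $y,y'\in U$ and $\pi_L(y')=\pi_L(y)$, then $\pi_x(y')=\pi_x(y)$, and Proposition~\ref{fibre} gives
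\[y'\in Q_{x,y}\cap\langle L,y\rangle=Q_{x,y}\cap\langle x,y\rangle=\{x,y\}.\]
Thus $y'=y$, and $\pi_L$ is birational onto its image. When $SX=\p^N$, the target of $\pi_L$ is $\p^n$, so $X$ is rational.

\smallskip
(ii) For $\delta=0$ the pair $\{x,y\}$ is a quadric, so assume $\delta>0$. Take the triple $(x,y,L)$ general and put $F=F_{x,y}$. As $F$ is a general fibre of $\pi_x$, the map $\pi_L$ is injective on a dense open subset of $F$. This map is the projection $\nu$ from $x$, followed by the projection from $L'=\nu(L)$. So $\nu$ maps $F$ birationally onto a closed set $F'$ of pure dimension $\delta$ in $\nu(\langle T_xX,y\rangle)=\p^n$.

No component of $F'$ lies in the hyperplane $H=\nu(T_xX)$, so $\dim(F'\cap H)=\delta-1$. Being a general subspace of dimension $n-\delta-1$ in $H$, the centre $L'$ misses $F'$. The projection from $L'$ therefore has degree $\deg(F')$ on $F'$, and we conclude that $F'$ is a linear space. Thus $F$ is a hypersurface in a linear space $\Lambda$ of dimension $\delta+1$ through $x$. Since $\nu|_F$ is birational, $\deg(F)=1+\mult_x(F)$. Moreover $\mult_x(F)\leq1$, for otherwise $y\in\Lambda=T_xF\subseteq T_xX$.

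If $\mult_x(F)=1$, then $F$ is a quadric through $x$ and $y$. Otherwise $F_{x,y}$ is linear for general $(x,y)$. It then lies in $T_yX$, and it meets the hyperplane $T_xX$ of $\langle T_xX,y\rangle$ in dimension $\delta-1$. By (B), it contains $T_xX\cap T_yX=\p^{\delta-1}$. The same holds for $F_{y,x}$, which differs from $F_{x,y}$ because $x\notin T_yX$. So $F_{x,y}\cup F_{y,x}$ is a quadric through $x$ and $y$.

\smallskip
(iii) Fix a general $x\in X$ and let $B$ be the closure of the image of
\[\rho:X\map\cH\times W_x,\qquad \rho(y)=(Q_{x,y},\pi_x(y)).\]
By the uniqueness in Lemma~\ref{unique}, $\rho$ is constant on a dense subset of $C_{x,y}$, so $\dim(B)\leq n-\delta$. Proposition~\ref{scorza} now shows that the induced map $\rho_E:E\map B$ is dominant, and that $\dim(B)=n-\delta$.

Write $Q_b$ for the first component of $b\in B$. By Lemma~\ref{unique}, there is a dense open set $B^0\subseteq B$ over which $\langle Q_b\rangle\cap T_xX$ has dimension $\delta$ and contains $x$. Consider
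\begin{align*}
P&=\{(b,\ell)\mid b\in B^0,\ \ell\mbox{ a line with }x\in\ell\subset\langle Q_b\rangle\},\\
P'&=\{(b,v)\mid b\in B^0,\ v\in\langle Q_b\rangle\cap T_xX\}.
\end{align*}
These are the projectivizations of two vector bundles of rank $\delta+1$ on $B^0$. So both are irreducible of dimension $n$, and both are birational to $B\times\p^\delta$. Define
\[X\map P,\quad y\mapsto\big(\rho(y),\langle x,y\rangle\big),\qquad\quad T_xX\map P',\quad v\mapsto\big(\rho_E(\langle x,v\rangle),v\big).\]
The second map takes values in $P'$ because $\rho_E$ is dominant and because the closed condition $\langle x,y\rangle\subset\langle Q_{\rho(y)}\rangle$ persists when $y$ tends to a general point of $E$. It is visibly injective where it is defined. The first map is generically injective too, since $y$ is the only point of $Q_{x,y}\cap\langle x,y\rangle$ other than $x$. All four varieties have dimension $n$, so both maps are birational. Hence $X$ is birational to $T_xX=\p^n$.
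\end{proof}

\begin{Remark}\label{smooth}
The theorem is unchanged if the quadrics in the definitions are required to be irreducible (for $\delta>0$) or smooth. Indeed, the map $\tau$ from Proposition~\ref{scorza} gives back the known smoothness of $Q=Q_{x,y}$, cf.\ \cite{FR, QEL}. Let $\delta>0$ and let $p\in\langle x,y\rangle$ be general. By generic smoothness, $\tau^{-1}(p)$ is smooth of dimension $\delta-1$. It is cut out on $X$ by the polars $\partial_ph$ of the forms $h$ vanishing on $X$. On $\langle Q\rangle$, each such $h$ is a multiple of the equation $g$ of $Q$, so $\partial_ph\in(g,\partial_pg)$. The scheme $\{g=\partial_pg=0\}$, of pure dimension $\delta-1$, is therefore a subscheme of $\tau^{-1}(p)$, hence smooth. Thus $g$ is non-degenerate on the polar hyperplane of $p$. As $g(p)\neq0$, the quadric $Q$ is smooth. In particular, the linear case in the proof of (ii) never occurs.
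\end{Remark}

\begin{thebibliography}{CMR}

\bibitem[CC]{CC} L. Chiantini, C. Ciliberto, {\it On the dimension of secant varieties}, J. Eur. Math. Soc. {\bf 12} (2010), 1267--1291.

\bibitem[CMR]{CMR} C. Ciliberto, M. Mella, F. Russo, {\it Varieties with one apparent double point}, J. Algebraic Geom. {\bf 13} (2004), 475--512.

\bibitem[CR]{CR} C. Ciliberto, F. Russo, {\it Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. {\bf 200} (2006), 1--50.

\bibitem[FR]{FR} T. Fujita, J. Roberts, {\it Varieties with small secant varieties: the extremal case}, Amer. J. Math. {\bf 103} (1981), 953--976.

\bibitem[GH]{GH} P. Griffiths, J. Harris, {\it Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 355--452.

\bibitem[HR]{HR} J. Hernandez Gomez, F. Russo, {\it On the tangent degree and the degree of the tangent variety of a projective variety}, preprint (2026), arXiv:2605.09437.

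\bibitem[IN]{IN} P. Ionescu, D. Naie, {\it Rationality properties of manifolds containing quasi-lines}, Internat. J. Math. {\bf 14} (2003), 1053--1080.

\bibitem[IR]{IR} P. Ionescu, F. Russo, {\it Varieties with quadratic entry locus, II}, Compos. Math. {\bf 144} (2008), 949--962; arXiv:math/0703531.

\bibitem[Ru1]{QEL} F. Russo, {\it Varieties with quadratic entry locus, I}, Math. Ann. {\bf 344} (2009), 597--617; arXiv:math/0701889.

\bibitem[Ru2]{Ru} F. Russo, {\it On the Geometry of Some Special Projective Varieties}, Lecture Notes of the Unione Matematica Italiana {\bf 18}, Springer, 2016.

\bibitem[Zak]{Zak} F. L. Zak, {\it Tangents and Secants of Algebraic Varieties}, Transl. Math. Monogr. {\bf 127}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
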